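\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HH}{H}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\ol{\overline}

\title{The homology of the Birman kernel for $\Aut(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Day and Putman constructed a Birman exact sequence for automorphism groups of free groups and proved that the second rational homology group of its kernel has infinite rank. We find the cohomological dimension of the kernel and show that its rational homology has infinite rank in every degree from $2$ up to that dimension. When one boundary component is filled in, we compute the integral homology in all degrees. It is free abelian with an explicit basis of abelian cycles, and in each degree it is a finitely presented module over the quotient group. For any number of boundary components we obtain such a basis for a normal subgroup of the kernel whose quotient is a product of free groups. The bases are read off from Gomory--Hu trees of Whitehead graphs.
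\end{abstract}

\section{Introduction}

Filling in boundary components of a surface induces a map of mapping class groups whose kernel is essentially a surface braid group \cite{Birman}. Day and Putman \cite{DP} studied the analogous kernel for automorphism groups of free groups. They showed that it is finitely generated, but that its second rational homology group has infinite rank. Here we find exactly the degrees in which the homology has infinite rank. When a single boundary component is filled in, we go further and compute the integral homology.

\paragraph{The Birman kernel.}
We follow the notation of \cite{DP}. Let $X$, $Y$, $Z$ be disjoint sets of sizes $n$, $k$, $l$, and let $V=F_{n,k,l}$ be the free group on their union. Let $\cA_{n,k,l}$ be the group of automorphisms of $V$ that send each element of $Y\cup Z$ to a conjugate of itself. Write $N$ for the normal closure of $Y$, and identify $F=V/N$ with the subgroup generated by $S=X\cup Z$. The action on $F$ gives a split exact sequence
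\[1\longrightarrow \cK_{n,k,l}\longrightarrow \cA_{n,k,l}\longrightarrow \cA_{n,0,l}\longrightarrow 1.\]
We always assume $k\ge1$. The automorphisms
\[M_{x,y}\colon x\mapsto yx,\qquad M_{x^{-1},y}\colon x\mapsto xy^{-1},\qquad C_{v,w}\colon v\mapsto wvw^{-1}\]
are understood to fix the other basis elements.

\paragraph{The degrees of infinite rank.}
Day and Putman proved that $\HH_2(\cK_{n,k,l};\Q)$ has infinite rank if $n+l\ge2$. Our first theorem extends this to the largest possible range.

\begin{maintheorem}\label{main:range}
The group $\cK_{n,k,l}$ has cohomological dimension $d=2n+k+l-1$. If $n+l\geq2$, then $\HH_i(\cK_{n,k,l};\Q)$ has infinite rank if and only if $2\le i\le d$.
\end{maintheorem}

\begin{remark}
If $n+l\le1$, then $\cK_{n,k,l}$ has finite index in $\cA_{n,k,l}$, and all its homology groups are finitely generated (see \S\ref{sec:stab}).
\end{remark}

\paragraph{Filling in one boundary component.}
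Commuting elements $g_1,\dots,g_i$ of a group $G$ determine an \emph{abelian cycle} $g_1\wedge\dots\wedge g_i\in\HH_i(G;\Z)$, the image of the fundamental class of $\Z^i$. The case $k=1$ is the basic one, since $\cK_{n,k,l}$ is an iterated semidirect product of the groups $\cK_{n,1,l+j}$ with $0\le j<k$. In this case abelian cycles account for all of the homology. The group $\HH_1(\cK_{n,1,l};\Z)\cong\Z^{2n+2l}$ was found in \cite{DP}, and the next theorem gives the other degrees.

\begin{maintheorem}\label{main:one}
Let $Y=\{y\}$ and $i\ge2$.
\begin{enumerate}
\item[(a)] The group $\HH_i(\cK_{n,1,l};\Z)$ is free abelian. Theorem \ref{thm:Kbasis} gives a basis for it consisting of abelian cycles.
\item[(b)] It is a finitely presented $\cA_{n,0,l}$-module, generated by the $\binom{2n+l}{i}$ abelian cycles formed from the commuting elements $M_{x^{\pm1},y}$ $(x\in X)$ and $C_{z,y}$ $(z\in Z)$.
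\item[(c)] If $i=2n+l$, this module is induced from the group of signed permutations of $X$, acting on $\Z$ by the product of the signs.
\end{enumerate}
\end{maintheorem}

\paragraph{Filling in several boundary components.}
For $f\in\cK_{n,k,l}$ and $y\in Y$, write $f(y)=u_y^{-1}yu_y$. The images of the $u_y$ in $F$ define a homomorphism $\cK_{n,k,l}\to F^k$. It is split by the subgroup generated by the $C_{y,s}$ with $s\in S$. Let $\cP_{n,k,l}$ be its kernel, so that
\[\cK_{n,k,l}=\cP_{n,k,l}\rtimes F^k.\]
Theorem \ref{main:one} is deduced from the following result, which holds for every $k$.

\begin{maintheorem}\label{main:all}
For all $q$, the group $\HH_q(\cP_{n,k,l};\Z)$ is free abelian. Theorem \ref{thm:basis} gives a basis for it consisting of abelian cycles. Moreover,
\[\HH_i(\cK_{n,k,l};\Q)\cong\bigoplus_{j+q=i}\HH_j\bigl(F^k;\HH_q(\cP_{n,k,l};\Q)\bigr).\]
\end{maintheorem}

\begin{remark}
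Theorem \ref{main:one}(a) is false for general $k$: we show in \S\ref{sec:several} that $\HH_3(\cK_{1,4,0};\Z)$ has $2$-torsion. For $k\ge2$ we do not evaluate the summands in Theorem \ref{main:all}, and we do not know whether they are finitely generated as modules.
\end{remark}

\paragraph{Comment about the proofs.}
Theorem \ref{main:range} is proved by evaluating a Johnson homomorphism on abelian cycles. For the other two theorems we let $\cP_{n,k,l}$ act on a contractible space of trees with free abelian stabilizers. We build this space one star at a time, in the order given by a norm pulled back from $F$. Homologically, each step attaches a torus along a union of subtori. The main point is that the maximal subtori in this union are all coordinate subtori for a single system of coordinates, which comes from Gomory--Hu trees. As a result no homology class is ever killed.

\paragraph{Prior results.}
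Collins and Gilbert \cite{CG} showed that $\cK_{0,1,2}$ is not finitely presentable. Pettet \cite{Pettet} proved that $\cK_{0,1,l}$ has cohomological dimension $l$ and that $\HH_i(\cK_{0,1,l};\Z)$ is not finitely generated for $2\le i\le l$. This is the integral form of the case $(n,k)=(0,1)$ of Theorem \ref{main:range}. For $n=l=0$ the group $\cP_{n,k,l}$ is the pure symmetric automorphism group, whose cohomology was computed by Jensen, McCammond and Meier \cite{JMM}.

Several of our tools come from earlier work. The use of a Johnson homomorphism to detect abelian cycles in the kernel is from \cite{DP}. The count bounding the cohomological dimension is of the kind made by Meucci \cite{Meucci}. Norms, ideal edges and maximally reductive edges are due to Culler and Vogtmann \cite{CV}, and were adapted to free products by McCullough and Miller \cite{MM}. Our treatment is modeled on Vogtmann's account \cite{Vogtmann}. Unions of tori appear in Griffin's work \cite{Griffin} on automorphisms of free products, and minimum cuts in Whitehead graphs were used by Roig, Ventura and Weil \cite{RVW}.

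\paragraph{Outline and conventions.}
We set up the space of trees in \S\ref{sec:trees} and prove Theorem \ref{main:range} in \S\ref{sec:infinite}. The combinatorics of the norm is in \S\ref{sec:norm}. We compute the homology of $\cP_{n,k,l}$ in \S\ref{sec:P} and finish the proofs of Theorems \ref{main:one} and \ref{main:all} in \S\ref{sec:K}.

We drop the subscripts from $\cA$, $\cK$ and $\cP$ when they are $n,k,l$. Automorphisms compose as functions. Homology has integer coefficients unless others are shown, and for a free abelian group $A$ we identify $\HH_q(A)$ with $\bigwedge^qA$.

\section{A space of trees}\label{sec:trees}

\subsection{Marked trees}

A \emph{marked tree} is a simplicial tree $T$, with a base vertex $*$ and an action of $V$ without inversions, that satisfies the conditions below. A vertex is \emph{special} if it is in the orbit of $*$ or has nontrivial stabilizer.
\begin{itemize}
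\item The graph $\Gamma_T=V\backslash T$ is finite. The stabilizers of the edges and of $*$ are trivial.
\item The nontrivial vertex stabilizers are the conjugates of the groups $\langle v\rangle$ with $v\in Y\cup Z$.
\item Every nonspecial vertex has valence at least $3$.
\end{itemize}
The graph $\Gamma_T$ has rank $n$. We name its special vertices by the elements $v$ of $\{*\}\cup Y\cup Z$, and write $E_v$ for the set of half-edges at $v$.

Let $\cO$ be the set of isomorphism classes of marked trees. Put $T'\le T$ if $T'$ is obtained by collapsing the preimage of a forest in $\Gamma_T$ with at most one special vertex in each component. The minimal elements are the trees all of whose vertices are special. We call these \emph{reduced}. We identify posets with their realizations. The group $\cA$ acts on $\cO$ by changing the $V$-action, and two trees are in the same orbit if their labeled quotient graphs are isomorphic.

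\begin{lemma}\label{lem:contractible}
The poset $\cO$ is contractible.
\end{lemma}
\begin{proof}
Define $\cO'$ in the same way for the group $V*\langle t\rangle$, with $t$ added to $Y\cup Z$ and with no base vertex. This is the spine of the outer space of a free product, which is contractible by Guirardel--Levitt \cite[\S4]{GL}. Placing the group $\langle t\rangle$ at the base vertex of the quotient graph of groups gives a poset map $\cO\to\cO'$. It has a left inverse: divide by the normal closure of $t$, and take the vertex fixed by $t$ as base vertex. So $\cO$ is a retract of $\cO'$.
\end{proof}

Since $N$ is generated by elliptic elements, $\ol T=N\backslash T$ is a tree. The group $F$ acts on it with trivial edge stabilizers and quotient $\Gamma_T$. The images of the special vertices form a set
\[\Omega=N\backslash\Bigl(V\sqcup\bigsqcup_{v\in Y\cup Z}V/\langle v\rangle\Bigr)\]
that does not depend on $T$. Let $\Omega_0\subset\Omega$ be the part lying over $\{*\}\cup Z$. Identifying $V/\langle v\rangle$ with the conjugacy class of $v$, we get an action of $\cA$ on $\Omega$. Each $f\in\cA$ gives an isomorphism $\ol T\to\ol{fT}$ that induces its action on $\Omega$. By definition, $\cK$ is the kernel of the action on $\Omega_0$, and $\cP$ is the kernel of the action on $\Omega$.

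\begin{lemma}\label{lem:hull}
Let $[u,u']$ be an edge of $\ol T$. There are $\omega_1,\omega_2\in\Omega$, possibly equal, that lie on the $u$-side of this edge and satisfy $u\in[\omega_1,\omega_2]$. If $|E_y|\ge3$ for all $y\in Y$, they can be chosen in $\Omega_0$.
\end{lemma}
\begin{proof}
An unbounded half-tree of $\ol T$ meets the orbit of $*$, and a bounded one contains a leaf. So every half-tree meets $\Omega$. If $u\in\Omega$, take $\omega_1=\omega_2=u$. Otherwise $u$ has two more edges, and we choose a point of $\Omega$ beyond each. Under the extra hypothesis every vertex outside $\Omega_0$ has valence at least $3$, so the same argument applies to $\Omega_0$.
\end{proof}

\subsection{Stabilizers}\label{sec:stab}

View $V$ as the fundamental group of the graph of groups on $\Gamma_T$. Given functions $\phi_v\colon E_v\to\Z$ for $v\in Y\cup Z$, the associated \emph{twist} multiplies each half-edge $e\in E_v$ by the $\phi_v(e)$-th power of the generator of the vertex group. By Bass--Serre theory (compare \cite[\S5]{GL}), the twists are the elements of $\cA$ that fix $T$ and act trivially on $\Gamma_T$. They form a group
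\[\prod_{v\in Y\cup Z}\Z^{E_v}/\Z,\]
where we divide by the constant functions. This group has finite index in the stabilizer $\cA_T$. Since $\cA$ acts cocompactly on $\cO$, it follows that $\cA$ is of type $\mathrm{FP}_\infty$.

Twists at the vertices in $Y$ lie in $\cP$. Conversely, an element of $\cP$ that fixes $T$ acts trivially on $\ol T$ by Lemma \ref{lem:hull}. It is therefore a twist whose components at $Z$ are trivial. Hence
\begin{equation}\label{eq:stab}
\cP_T=\prod_{y\in Y}\Z^{E_y}/\Z.
\end{equation}
In particular, $\cP_T\subset\cP_{T'}$ whenever $T'\le T$.

\begin{proposition}\label{prop:cd}
The cohomological dimension of $\cK$ is $d=2n+k+l-1$.
\end{proposition}
\begin{proof}
Fix $y\in Y$. The elements $M_{x^{\pm1},y}$ and $C_{v,y}$, with $x\in X$ and $y\neq v\in Y\cup Z$, generate a copy of $\Z^d$ in $\cK$. This gives the lower bound.

The group $\cK$ acts unipotently on $\HH_1(V)$, and the kernel of the action of $\Aut(V)$ on $\HH_1(V)$ is torsion-free \cite{BT}. So $\cK$ is torsion-free. If $\Gamma_T$ has $u$ nonspecial vertices, then it has $n+u+k+l$ edges. The group of twists therefore has rank at most
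\[2(n+u+k+l)-3u-1-(k+l)=d-u.\]
A $j$-simplex of $\cO$ with largest vertex $T$ has $j\le u$, so its stabilizer in $\cK$ has cohomological dimension at most $d-j$. The upper bound now follows from Lemma \ref{lem:contractible} and the spectral sequence for equivariant cohomology \cite[Chapter VII]{Brown}.
\end{proof}

\section{Homology of infinite rank}\label{sec:infinite}

This section proves Theorem \ref{main:range}, first for $k=1$ and then in general.

\subsection{One boundary component}\label{sec:johnson}

Let $Y=\{y\}$. The group $N$ is free on the elements $gyg^{-1}$ with $g\in F$, so $\HH_1(N)=\Z F$. For $f\in\cK$ and $g\in F$, let $D_f(g)\in\Z F$ be the class of $f(g)g^{-1}$. Then $D_f(gh)=D_f(g)+gD_f(h)$. Let $\cC$ be the group of all derivations $F\to\Z F$. Evaluation on $S$ identifies $\cC$ with the free abelian group on $S\times F$. Let $u\in F$ act on $\cC$ by right multiplication by $u^{-1}$. If $u_f$ is the image of $f$ in $\cK/\cP=F$, then $D_{ff'}=D_f+u_f\cdot D_{f'}$. We thus have a homomorphism
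\[\cK\longrightarrow\cC\rtimes F,\qquad f\longmapsto(D_f,u_f).\]

Let $\cB\cong\Z^{2n+l}$ be the subgroup of $\cP$ generated by the $M_{x^{\pm1},y}$ and $C_{z,y}$.

\begin{proposition}\label{prop:one}
If $n+l\ge2$ and $2\le i\le2n+l$, then $\HH_i(\cK_{n,1,l};\Q)$ has infinite rank.
\end{proposition}
\begin{proof}
As $F$ is free, the coinvariants $(\bigwedge^i\cC)_F$ inject into $\HH_i(\cC\rtimes F)$. They are free abelian on the $F$-orbits of $i$-element subsets of $S\times F$. Define the \emph{diameter} of such a subset to be the maximum word length $|gh^{-1}|$ over its elements $(s,g)$ and $(t,h)$. This is constant on orbits. It suffices to find abelian cycles in $\cP$ whose images involve orbits of unbounded diameter.

Choose distinct $a,b\in S$ and $m\ge1$. Put $\cB_m=C_{b,a}^m\,\cB\, C_{b,a}^{-m}\subset\cP$ and $b'=a^mba^{-m}$. An element $f\in\cB_m$ satisfies $f(a)=y^pay^{-q}$ and $f(b')=y^{p'}b'y^{-q'}$ for some integers $p,q,p',q'$. Therefore
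\begin{align*}
D_f(a)&=p-qa,\\
D_f(b)&=p'a^{-m}-q'ba^{-m}-(1-b)(a^{-1}+\dots+a^{-m})(p-qa).
\end{align*}
The coefficients of $(a,a)$ and $(b,ba^{-m})$ in $D_f$ are $-q$ and $p-q'$. Choose $f_1,f_2\in\cB_m$ with $(p,q,p',q')$ equal to $(0,0,1,1)$ and $(1,1,0,0)$. The two coefficients are linearly independent functions on the span of $f_1$ and $f_2$. Extend to linearly independent elements $f_1,\dots,f_i\in\cB_m$. The map $f\mapsto D_f$ is injective on $\cB_m$. So $D_{f_1}\wedge\dots\wedge D_{f_i}$ has a nonzero coefficient on some subset $I$ that contains both $(a,a)$ and $(b,ba^{-m})$.

Suppose that a translate $Ig$ also has a nonzero coefficient. The formula for $D_f(a)$ forces $g=1$ or $g=a^{-1}$. The second case is impossible, since $ba^{-m-1}$ occurs in no $D_f(b)$. So the image of $f_1\wedge\dots\wedge f_i$ in the coinvariants involves the orbit of $I$, whose diameter is at least $|ba^{-m-1}|=m+2$.
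\end{proof}

\subsection{Several boundary components}\label{sec:several}

Let $Y=\{y_1,\dots,y_k\}$. Put $V_1=F*\langle y_1\rangle$ and $W=\HH_1(V_1)$.

\begin{lemma}\label{lem:summand}
For $0\le r<k$, the group $\HH_p(\cK_{n,1,l};W^{\otimes r})$ is a direct summand of $\HH_{p+r}(\cK_{n,k,l})$.
\end{lemma}
\begin{proof}
Let $f\in\cK_{n,k,l}$ and write $f(y_j)=u_j^{-1}y_ju_j$. After killing $y_2,\dots,y_k$, we get an element of $\cK_{n,1,l}$ and well-defined images of $u_2,\dots,u_{r+1}$ in $V_1$. This defines a homomorphism $\cK_{n,k,l}\to V_1^r\rtimes\cK_{n,1,l}$. It is split by the automorphisms that preserve $V_1$, conjugate $y_2,\dots,y_{r+1}$ by elements of $V_1$, and fix the remaining $y_j$.

The homology of $V_1^r\rtimes\cK_{n,1,l}$ is the homology of $\cK_{n,1,l}$ with coefficients in the $r$-th tensor power of the bar complex of $V_1$. Since $V_1$ is free, its bar complex is equivariantly quasi-isomorphic to the sum of $\Z$ in degree $0$ and $W$ in degree $1$. The lemma follows.
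\end{proof}

\begin{proof}[Proof of Theorem \ref{main:range}]
The group $\cK$ is finitely generated \cite{DP} and has cohomological dimension $d$. So only the degrees $2\le i\le d$ can have infinite rank. For $i\le2n+l$, apply Proposition \ref{prop:one} and Lemma \ref{lem:summand} with $r=0$.

Now let $i=2n+l+r$ with $1\le r<k$. The class $y_1^{\otimes r}$ spans a trivial submodule of $W^{\otimes r}$. As $\cK_{n,1,l}$ has cohomological dimension $2n+l$, the map
\[\HH_{2n+l}(\cK_{n,1,l};\Z)\longrightarrow\HH_{2n+l}(\cK_{n,1,l};W^{\otimes r})\]
is injective. Proposition \ref{prop:one} and Lemma \ref{lem:summand} finish the proof.
\end{proof}

\begin{remark}
The group $\cK_{1,1,0}$ acts on $W=\Z x\oplus\Z y$ through the powers of $x\mapsto x+y$. In the coinvariants of $W^{\otimes3}$, the relations say that $yyy=0$, that any two of $xyy$, $yxy$, $yyx$ sum to zero, and that the six mixed monomials sum to zero. The coinvariants are thus $\Z^3\oplus\Z/2$. By Lemma \ref{lem:summand}, the group $\HH_3(\cK_{1,k,0})$ has $2$-torsion for $k\ge4$.
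\end{remark}

\section{Weights and reductive edges}\label{sec:norm}

We return to arbitrary $k$. This section orders the reduced trees and describes how the star of each one meets the earlier stars.

\subsection{The norm}

Well-order $\Omega\times\Omega$ by first listing the pairs in $\Omega_0\times\Omega_0$ in a sequence, and then listing the remaining pairs in a second sequence. Order $\Z^{\Omega\times\Omega}$ lexicographically. The \emph{weight} $c(e)\in\Z^{\Omega\times\Omega}$ of an edge $e$ of $\Gamma_T$ has as its $(\omega,\omega')$-coordinate the number of edges over $e$ on the geodesic $[\omega,\omega']\subset\ol T$. The \emph{norm} $\|T\|$ is the sum of the weights, so it is the distance function of $\ol T$ restricted to $\Omega$. Collapsing a forest does not change the weights of the surviving edges. The action of $\cP$ preserves weights.

\begin{lemma}\label{lem:independent}
The weights of the edges of $\Gamma_T$ are linearly independent. If $|E_y|\ge3$ for all $y\in Y$, then so are their restrictions to $\Omega_0\times\Omega_0$.
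\end{lemma}
\begin{proof}
Suppose that $\sum\lambda_ec(e)=0$. Let $\lambda(\omega,\omega')$ be the sum of the numbers $\lambda_e$ along $[\omega,\omega']$. It vanishes on the pairs in question. Given an edge $[u,u']$ over $e$, use Lemma \ref{lem:hull} to choose $\omega_1,\omega_2$ for $u$ and $\omega_3,\omega_4$ for $u'$. Then
\[2\lambda_e=\lambda(\omega_1,\omega_3)+\lambda(\omega_2,\omega_4)-\lambda(\omega_1,\omega_2)-\lambda(\omega_3,\omega_4)=0.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:wellorder}
The set of norms of marked trees is well-ordered.
\end{lemma}
\begin{proof}
Let $\Omega'$ be $\Omega_0$ or $\Omega$. Let $T_1,T_2,\dots$ be marked trees whose distance functions $\ell_i$ on $\Omega'$ converge pointwise to a finite limit $\ell$. We claim that for some $i$ we have $\ell_i\le\ell$ on every pair.

Let $\Sigma\subset\Omega'$ consist of the translates of $*$ by the elements of $S$, together with one point of each $F$-orbit. In the graph of groups $F\backslash\ol T_i$, the geodesic from $*$ to a point of $\Sigma$ is recorded by an edge path with an integer exponent at each visit to a vertex in $Z$. These paths have bounded length. After passing to a subsequence, the graph and the edge paths are independent of $i$, and only the vector $t_i\in\Z^r$ of exponents varies. Choose an affine subspace $H\subset\Q^r$ of least dimension that contains $t_i$ for infinitely many $i$, and keep only those $i$. A linear function now vanishes either on all of $H$ or at $t_i$ for only finitely many $i$.

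Given $\omega,\omega'\in\Omega'$, we can join them by concatenating the recorded paths and their reverses in a way that does not depend on $i$. Repeatedly cancel any backtrack that occurs at a vertex with trivial group, or whose exponent, a linear function of $t_i$, vanishes on $H$. The result is a path from $\omega$ to $\omega'$ in every $\ol T_i$. Its length is independent of $i$, and it is a geodesic for all large $i$. Its length is therefore $\ell(\omega,\omega')$, so $\ell_i(\omega,\omega')\le\ell(\omega,\omega')$ for every $i$ that we kept. This proves the claim.

Now suppose that $\|T_1\|\ge\|T_2\|\ge\cdots$. The restrictions to $\Omega_0\times\Omega_0$ converge pointwise, and the limit is lexicographically at most each of them. By the claim they are eventually constant. The remaining coordinates then converge pointwise too. The claim for $\Omega$ shows that the norms are eventually constant.
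\end{proof}

\subsection{Ideal edges}

Fix a reduced tree $R$ for the rest of this section. For $v\in\{*\}\cup Y\cup Z$, consider the vertex of $R$ that is $*$ or is fixed by $v$. Its stabilizer acts freely on the set $\widetilde E_v$ of edges at that vertex, with quotient $E_v$. An \emph{ideal edge} at $v$ is the orbit under this stabilizer of a subset $\alpha\subset\widetilde E_v$ that has at least two elements and injects into $E_v$. Two ideal edges are \emph{compatible} if they are at different vertices, or if any two representatives of them are nested or disjoint.

Pulling the edges in each translate of $\alpha$ off along a new edge gives a marked tree $R^\alpha>R$. As in \cite{CV,MM}, this identifies $\cO_{\ge R}$ with the poset of sets of pairwise compatible ideal edges, the empty set corresponding to $R$.

Let $c(\alpha)$ be the weight of the new edge of $R^\alpha$. Say that $\alpha$ \emph{splits} an edge of $\Gamma_R$ if exactly one of its two half-edges is in the image of $\alpha$. Let $h(\alpha)$ be the largest weight of an edge split by $\alpha$, or $0$ if there is none. Put $\delta(\alpha)=h(\alpha)-c(\alpha)$, and call $\alpha$ \emph{reductive} if $\delta(\alpha)>0$. In that case, collapsing the heaviest split edge in $R^\alpha$ gives a reduced tree of norm $\|R\|-\delta(\alpha)$.

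\begin{lemma}\label{lem:exchange}
Every marked tree $T$ has a unique reduced collapse of least norm. If $T\ge R$, this collapse is $R$ if and only if none of the ideal edges defining $T$ is reductive.
\end{lemma}
\begin{proof}
Identify all special vertices of $\Gamma_T$ to a point. The reduced collapses of $T$ come from the spanning trees of the resulting graph, and the norm of a collapse is $\|T\|$ minus the weight of the spanning tree. Uniqueness follows from Lemma \ref{lem:independent}. A spanning tree has maximal weight if and only if no exchange of a single edge increases its weight. In the spanning tree that gives $R$, an ideal edge can be exchanged for precisely the edges that it splits.
\end{proof}

We now express $c(\alpha)$ as the weight of a cut. Let $\ol v$ be the image in $\ol R$ of the chosen vertex over $v$. Let $G<F$ be its stabilizer and $\ol E$ its set of edges. If $v\in Y$, then $G=1$ and $\ol E=E_v$. Otherwise $\ol E=\widetilde E_v$. Call a subset of $\ol E$ \emph{admissible} if it injects into $E_v$. The quantities $c$, $h$ and $\delta$ of an ideal edge depend only on its image in $\ol E$.

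Each visit of a geodesic $[\omega,\omega']$ to a translate of $\ol v$ gives a pair $u,u'\in\ol E\sqcup\{\infty\}$, well defined up to $G$. These are the edges by which it enters and leaves, with $\infty$ standing for an end of the geodesic. For admissible $\alpha$ we have
\begin{equation}\label{eq:cut}
c(\alpha)_{(\omega,\omega')}=\sum_{\text{visits}}\#\{g\in G\mid g\alpha\text{ contains exactly one of }u,u'\}.
\end{equation}
We use \eqref{eq:cut} to define $c$, and hence $\delta$, on the empty set and on singletons as well. The weight of a singleton is the weight of its edge, so $\delta=0$ in both cases.

\subsection{The complex of reductive edges}

Keep $v$, $G$ and $\ol E$ fixed. For admissible sets $\alpha$ and $\mu$, put $\alpha^\circ=\alpha\setminus G\mu$ and $\mu^\circ=\mu\setminus G\alpha$. Consider the following pairs of admissible sets:
\[P_\infty=(\alpha^\circ,\mu^\circ),\qquad P_g=\bigl(\alpha\cap g\mu,\ (\alpha\cap g\mu)\cup\alpha^\circ\cup g\mu^\circ\bigr)\quad(g\in G).\]

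\begin{lemma}\label{lem:uncross}
If $\alpha$ and $\mu$ are reductive, then one of these pairs $(\alpha',\mu')$ satisfies
\[\delta(\alpha')+\delta(\mu')\ge\delta(\alpha)+\delta(\mu).\]
\end{lemma}
\begin{proof}
We first show that every pair satisfies $c(\alpha')+c(\mu')\le c(\alpha)+c(\mu)$. Replacing $\mu$ by a translate, it is enough to treat $P_\infty$ and $P_1$. Let $\Xi$ be the star graph with center $\infty$ and set of leaves $G$. Encode an admissible set $\alpha$ by the map $\chi_\alpha\colon\ol E\sqcup\{\infty\}\to\Xi$ that equals $g$ on $g\alpha$ and $\infty$ elsewhere. A visit contributes to \eqref{eq:cut} the distance from $\chi_\alpha(u)$ to $\chi_\alpha(u')$. Now $(\chi_{\alpha'},\chi_{\mu'})$ is obtained from $(\chi_\alpha,\chi_\mu)$ by composing with the following map on vertices of $\Xi\times\Xi$, where $s\neq t$ are in $G$:
\[\begin{array}{c|ccccc}
 &(\infty,\infty)&(s,\infty)&(\infty,s)&(s,s)&(s,t)\\ \hline
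P_\infty&(\infty,\infty)&(s,\infty)&(\infty,s)&(\infty,\infty)&(\infty,\infty)\\
P_1&(\infty,\infty)&(\infty,s)&(\infty,s)&(s,s)&(\infty,\infty)
\end{array}\]
Both maps send adjacent vertices of the product graph to adjacent vertices. So they do not increase the sum of the distances in the two factors, and the inequality follows.

It remains to find a pair with $h(\alpha')+h(\mu')\ge h(\alpha)+h(\mu)$. Let $A$, $M$ and $I_g$ be the images in $E_v$ of $\alpha$, $\mu$ and $\alpha\cap g\mu$. The $I_g$ partition $A\cap M$, and the pairs have images
\[(A\setminus M,\ M\setminus A)\qquad\text{and}\qquad\bigl(I_g,\ I_g\cup(A\triangle M)\bigr).\]
In each pair the symmetric difference of the two members is $A\triangle M$. So an edge split by just one of $A$ and $M$ is split by one member of every pair. An edge split by both $A$ and $M$ is split by both members of some pair. Indeed, its half-edges lie either in $A\setminus M$ and $M\setminus A$, or in some $I_g$ and outside $A\cup M$.

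Let $a$ and $m$ be the heaviest edges split by $A$ and by $M$. Suppose that $M$ splits $a$, and choose a pair both of whose members split $a$. If $A$ splits $m$, then $c(m)\le c(a)$. If not, one member of the pair splits $m$. In both cases the pair has the required property. The case where $A$ splits $m$ is symmetric.

In the remaining case, the half-edges of $a$ are both inside or both outside $M$, and those of $m$ are both inside or both outside $A$. If the same alternative holds for $a$ and for $m$, then one member of $P_\infty$ splits $a$ and the other splits $m$. Otherwise, by symmetry, say that $a$ has both half-edges in $M$ and $m$ has none in $A$. Then $a$ has a half-edge in some $I_g$. The first member of $P_g$ splits $a$ and the second splits $m$.
\end{proof}

For a $G$-invariant subset $U\subset\ol E$, let $\Delta_v(U)$ be the flag complex whose vertices are the $G$-orbits of reductive admissible subsets of $U$. Two vertices are adjacent if they are compatible, that is, if all their representatives are nested or disjoint.

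\begin{proposition}\label{prop:link}
The complex $\Delta_v(U)$ is empty or contractible.
\end{proposition}
\begin{proof}
Suppose that it is nonempty. By Lemma \ref{lem:wellorder}, some vertex $\mu$ maximizes $\delta$. Let $\alpha$ be a vertex that is not compatible with $\mu$, and take $(\alpha',\mu')$ as in Lemma \ref{lem:uncross}. Since $\mu'\subset U$, we have $\delta(\mu')\le\delta(\mu)$, so $\alpha'$ is reductive. It is one of the pieces into which the translates of $\mu$ cut $\alpha$, so it is compatible with both $\alpha$ and $\mu$.

Take any finite set of vertices, and add to it $\mu$ and a piece $\alpha'$ for each of its members $\alpha$ that is incompatible with $\mu$. It is enough to show that the full subcomplex on this set is contractible. We delete the vertices incompatible with $\mu$ one at a time, in order of increasing cardinality. We claim that when $\alpha$ is deleted, its link is a cone with apex $\alpha'$.

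Let $\gamma$ represent a vertex of that link. If $\gamma$ contains $\alpha$ or is disjoint from it, the same is true for $\alpha'$. Otherwise $\gamma\subsetneq\alpha$, so $\gamma$ is compatible with $\mu$ because it has not been deleted. The set $\alpha$ contains no translate of $\mu$. If it did, then by admissibility it would meet no other translate and would be compatible with $\mu$. So $\gamma$ lies in a translate of $\mu$ or misses all of them. Thus $\gamma$ lies in a single piece of $\alpha$, and is contained in or disjoint from $\alpha'$. This proves the claim.

The deletions therefore preserve the homotopy type, and what remains is a cone with apex $\mu$.
\end{proof}

\subsection{Gomory--Hu trees}

We use the following theorem of Gomory and Hu \cite{GH}. For any finite graph with nonnegative real edge capacities, there is a tree on the same vertex set with this property: deleting any edge $st$ of the tree divides the vertices into the two sides of a minimum cut between $s$ and $t$.

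\begin{proposition}\label{prop:GH}
For each $y\in Y$ there is a tree $\tau_y$ with vertex set $E_y$ such that every inclusion-minimal reductive subset of $E_y$ is the vertex set of a subtree.
\end{proposition}
\begin{proof}
Here $G=1$. By \eqref{eq:cut}, each coordinate of $c$ is the cut function of a graph on $E_y\sqcup\{\infty\}$, namely the Whitehead graph whose edges are the visits. There are only finitely many cuts. For each two cuts of different weights, select the first coordinate in which they differ. A linear combination of the selected coordinates, with rapidly decreasing positive coefficients, orders the cuts exactly as $c$ does. So we may regard $c$ as the cut function of a graph with real capacities. Let $\tau$ be a Gomory--Hu tree for it.

Let $\alpha$ be a minimal reductive set. Choose $a\in\alpha$ whose edge is split by $\alpha$ and satisfies $c(a)>c(\alpha)$. Any proper subset $\beta\subsetneq\alpha$ containing $a$ splits the same edge and is not reductive. Hence
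\begin{equation}\label{eq:minimal}
c(\beta)\ge c(a)>c(\alpha).
\end{equation}
Suppose that the path in $\tau$ from $a$ to some $b\in\alpha$ passes through a vertex $t\notin\alpha$. Let $s$ be the vertex before $t$, and let $L$ be the side of the edge $st$ that contains $s$. Then $a\in L\cap\alpha$ and $b\notin L$. Submodularity of cut functions and \eqref{eq:minimal} give
\[c(L\cup\alpha)\le c(L)+c(\alpha)-c(L\cap\alpha)<c(L).\]
But $L\cup\alpha$ also separates $s$ from $t$, a contradiction. So $\alpha$ is the vertex set of a subtree of $\tau$. To obtain $\tau_y$, delete $\infty$ from $\tau$ and add edges to reconnect the remaining forest.
\end{proof}

\section{The homology of $\cP_{n,k,l}$}\label{sec:P}

\subsection{Statement of the basis theorem}

Let $R$ be reduced, and choose trees $\tau_y$ as in Proposition \ref{prop:GH}. For each edge $j$ of $\tau_y$, let $t_j\in\Z^{E_y}/\Z$ be the indicator function of one side of $j$. By \eqref{eq:stab}, the twists $t_j$ form a basis of $\cP_R$ as $j$ runs over the edges of all the $\tau_y$. A set $J$ of these edges, ordered in some way, gives an abelian cycle
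\[t_J=\bigwedge_{j\in J}t_j\in\HH_{|J|}(\cP_R).\]
Call $J$ \emph{essential} if the following two conditions hold.
\begin{itemize}
\item The tree $R$ has no reductive ideal edge at any vertex in $\{*\}\cup Z$.
\item For each $y\in Y$, no component of $\tau_y\setminus J$ contains a reductive subset of $E_y$.
\end{itemize}

Write $\cP_\alpha$ for the stabilizer of $R^\alpha$ in $\cP$. If $\alpha$ is at a vertex in $\{*\}\cup Z$, then $\cP_\alpha=\cP_R$. If $\alpha$ is at $y\in Y$, then $\cP_\alpha$ consists of the twists that are constant on the image of $\alpha$ in $E_y$. Put
\[I_q(R)=\sum_{\alpha\text{ reductive}}\HH_q(\cP_\alpha)\subset\HH_q(\cP_R).\]
At a vertex $y$, only the minimal reductive subsets are needed in this sum. For such a subset $\alpha$, the group $\cP_\alpha$ is spanned by the $t_j$ for which $j$ is not an edge of the subtree on $\alpha$. So $I_q(R)$ is spanned by the $t_J$ with $|J|=q$ and $J$ not essential.

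\begin{theorem}\label{thm:basis}
Let $R$ run over representatives of the $\cP$-orbits of reduced trees. For each $R$ let $C_q(R)$ be any complement to $I_q(R)$ in $\HH_q(\cP_R)$. Then
\[\bigoplus_RC_q(R)\longrightarrow\HH_q(\cP)\]
is an isomorphism. In particular, $\HH_q(\cP)$ is free abelian with basis the abelian cycles $t_J$, where $R$ is as above and $J$ is an essential set of size $q$ for $R$.
\end{theorem}

\subsection{The local calculation}

Let $D(R)\subset\cO_{\ge R}$ be the poset of compatible sets that contain a reductive ideal edge. We write $\HH^G_*$ for the homology of the Borel construction. As $\cO_{\ge R}$ is a cone, its $\cP_R$-equivariant homology is $\HH_*(\cP_R)$.

\begin{proposition}\label{prop:local}
The map $\HH_q^{\cP_R}(D(R))\to\HH_q(\cP_R)$ is injective with image $I_q(R)$.
\end{proposition}
\begin{proof}
Discarding the nonreductive edges deforms $D(R)$ equivariantly onto the barycentric subdivision of the flag complex $\widetilde\Delta$ of reductive ideal edges.

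The group $\cP_R$ fixes every ideal edge at $\{*\}\cup Z$. For each $y\in Y$, choose a section of $\widetilde E_y\to E_y$. In a compatible family at $y$, the maximal members have disjoint images in $E_y$. A twist can therefore move all members of the family into the section. So the action on $\widetilde\Delta$ has as a strict fundamental domain the join $\Delta$ of the complexes $\Delta_v(\ol E)$ over all special vertices $v$. The stabilizer of a simplex $\Phi$ of $\Delta$ is $\cP_\Phi=\bigcap_{\alpha\in\Phi}\cP_\alpha$.

Let $BH$ denote the nerve of a group $H$, so that $B\cP_\Phi=\bigcap_{\alpha\in\Phi}B\cP_\alpha$ inside $B\cP_R$. The equivariant homology of $\widetilde\Delta$ is computed by the double complex
\[\bigoplus_{\Phi\in\Delta}C_*(B\cP_\Phi).\]
It has an augmentation to the chain complex of $\mathcal U=\bigcup_{\alpha}B\cP_\alpha$, where $\alpha$ runs over the vertices of $\Delta$. We claim that this augmentation is a quasi-isomorphism.

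A simplex $\sigma$ of $\mathcal U$ is a tuple of twists. The simplices $\Phi$ with $\sigma\subset B\cP_\Phi$ form a nonempty subcomplex $\Delta_\sigma$ of $\Delta$. Partition each $E_y$ into the common level sets $U$ of the twists in $\sigma$. Then $\Delta_\sigma$ is the join of all the complexes $\Delta_y(U)$ and the complexes $\Delta_v(\ol E)$ for $v\in\{*\}\cup Z$. By Proposition \ref{prop:link}, it is contractible. So in the $\Delta$-direction the double complex resolves $C_*(\mathcal U)$, which proves the claim.

Finally, use the basis $\{t_j\}$ to write $B\cP_R$ as a product of copies of $B\Z$. By Proposition \ref{prop:GH}, the maximal subgroups among the $\cP_\alpha$ are coordinate subgroups. So $\mathcal U$ is a union of coordinate subproducts. Replacing each $B\Z$ by a circle, we see that $\mathcal U\subset B\cP_R$ is equivalent to the inclusion of a subcomplex in a torus with its product cell structure. All cellular boundary maps of the torus vanish. Hence $\HH_q(\mathcal U)$ injects, with image $I_q(R)$.
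\end{proof}

\subsection{Assembling the stars}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
For a norm $\nu$, let $\cO^{\le\nu}$ be the union of the posets $\cO_{\ge R}$ over the reduced $R$ with $\|R\|\le\nu$. Define $\cO^{<\nu}$ similarly. These posets are $\cP$-invariant and upward closed.

Consider a simplex of $\cO^{\le\nu}$ that is not in $\cO^{<\nu}$. By Lemma \ref{lem:exchange}, it lies in $\cO_{\ge R}$ for a unique reduced $R$ of norm $\nu$. The same lemma gives $\cO_{\ge R}\cap\cO^{<\nu}=D(R)$. Shapiro's lemma and Proposition \ref{prop:local} now yield
\[\HH_q^{\cP}(\cO^{\le\nu},\cO^{<\nu})\cong\bigoplus_{\|R\|=\nu}\HH_q^{\cP_R}(\cO_{\ge R},D(R))\cong\bigoplus_{\|R\|=\nu}\HH_q(\cP_R)/I_q(R),\]
where $R$ runs over the orbit representatives.

Every element on the right comes from the groups $C_q(R)$, and these map to $\HH^{\cP}_q(\cO^{\le\nu})$. So all connecting maps of the pair vanish, and
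\[\HH_q^{\cP}(\cO^{\le\nu})\cong\HH_q^{\cP}(\cO^{<\nu})\oplus\bigoplus_{\|R\|=\nu}C_q(R).\]
Homology commutes with directed unions. By Lemma \ref{lem:wellorder} and transfinite induction, $\HH_q^{\cP}(\cO)=\bigoplus_RC_q(R)$. This is $\HH_q(\cP)$ by Lemma \ref{lem:contractible}.
\end{proof}

The basis depends on choices, but it leads to a presentation that does not.

\begin{corollary}\label{cor:presentation}
The group $\HH_q(\cP)$ is the quotient of $\bigoplus_{T\in\cO}\HH_q(\cP_T)$ obtained by identifying each class with its images under conjugation by $\cP$ and under the inclusions $\cP_T\subset\cP_{T'}$ for $T'\le T$. It is a finitely presented $\cA/\cP$-module.
\end{corollary}
\begin{proof}
The quotient is spanned by the groups $\HH_q(\cP_R)$ with $R$ reduced. If $\alpha$ is reductive, then $R^\alpha$ has a reduced collapse of smaller norm than $R$. By induction on the norm, the quotient is spanned by the $C_q(R)$. Theorem \ref{thm:basis} then shows that it maps isomorphically to $\HH_q(\cP)$.

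The $\cP$-coinvariants of $\bigoplus_T\HH_q(\cP_T)$ form a finite sum of modules induced from the finitely generated groups $\cA_T/\cP_T$. The modules being induced are finitely generated abelian groups, so this sum is finitely presented. There are finitely many $\cA$-orbits of pairs $T'\le T$, so the remaining relations form a finitely generated submodule.
\end{proof}

\section{The homology of $\cK_{n,k,l}$}\label{sec:K}

\subsection{One boundary component}

Let $Y=\{y\}$, so that $\cK=\cP\rtimes F$.

\begin{theorem}\label{thm:Kbasis}
For $i\ge2$, the map $\HH_i(\cP)_F\to\HH_i(\cK)$ is an isomorphism. The group $\HH_i(\cK)$ is free abelian with basis the abelian cycles $t_J$, where $R$ runs over representatives of the $\cK$-orbits of reduced trees and $J$ is an essential set of size $i$ for $R$.
\end{theorem}
\begin{proof}
We show that $\HH_q(\cP)$ is a free $\Z F$-module for all $q\ge1$.

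First let $q=1$. By \cite{DP}, the group $\cK$ is generated by the elements $M_{x^{\pm1},y}$, $C_{z,y}$ and $C_{y,s}$. Also, $C_{y,x}^{-1}M_{x^{-1},y}C_{y,x}=M_{x,y}^{-1}$. So $\cP$ is normally generated in $\cK$ by the $M_{x,y}$ and $C_{z,y}$, and their classes generate the $\Z F$-module $\HH_1(\cP)$. The equivariant homomorphism $\cP\to\cC$ of \S\ref{sec:johnson} sends them to $(x,1)$ and $(z,1)-(z,z)$. These are independent over $\Z F$, so the module is free.

Now let $q\ge2$. By \eqref{eq:stab}, only reduced trees $R$ with $|E_y|\ge3$ contribute to Theorem \ref{thm:basis}. Fix such an $R$. An element of $\cK$ that fixes $R$ acts trivially on $\Omega_0$, and hence on $\ol R$ by Lemma \ref{lem:hull}. It therefore lies in $\cP$. So $F$ acts freely on the set of $\cP$-orbits of these trees.

We claim that each $f\in\cK$ carries $I_q(R)$ to $I_q(fR)$. Let $\alpha$ be an ideal edge of $R$. If $y$ has valence at most $2$ in the quotient graph of $R^\alpha$, then $\cP_\alpha$ has rank at most $1$ and $\HH_q(\cP_\alpha)=0$. Otherwise, Lemma \ref{lem:independent} shows that distinct edges of that graph have distinct weights on $\Omega_0\times\Omega_0$. These coordinates come first in the order, so they decide whether $\alpha$ is reductive. They are preserved by $f$, and the claim follows.

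For each representative $R$ of a $\cK$-orbit, let $C_q(R)$ be the span of the essential $t_J$ of degree $q$. For $g\in F$, let $C_q(gR)=gC_q(R)$. By the claim, Theorem \ref{thm:basis} applies to these complements. It shows that the $t_J$ in the statement form a $\Z F$-basis of $\HH_q(\cP)$.

Since $F$ is free, the Hochschild--Serre spectral sequence gives exact sequences
\[0\longrightarrow\HH_i(\cP)_F\longrightarrow\HH_i(\cK)\longrightarrow\HH_1(F;\HH_{i-1}(\cP))\longrightarrow0.\]
The last term vanishes for $i\ge2$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:one}]
Part (a) is Theorem \ref{thm:Kbasis}. The finite presentation in (b) follows from Corollary \ref{cor:presentation} by taking $F$-coinvariants.

Call a reduced tree \emph{full} if $*$ and the vertices in $Z$ are leaves of its quotient graph. That graph then has $n$ loops at $y$, so the full trees form one $\cA$-orbit. The full tree $R_0$ given by the standard basis has $\cP_{R_0}=\cB$. Its stabilizer in $\cA$ is generated by $\cB$ and the signed permutations of $X$.

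Let $R$ be any reduced tree. At each $v\in\{*\}\cup Z$ that is not a leaf of $\Gamma_R$, expand along an ideal edge that maps onto $E_v$. This makes $v$ a leaf and does not change the stabilizer in $\cP$. Next collapse a maximal tree in the graph that remains when these $l+1$ leaves are removed. The result is a full tree whose stabilizer contains $\cP_R$. So $\cP_R$ lies in an $\cA$-conjugate of $\cB$. By Theorem \ref{thm:Kbasis}, the image of $\HH_i(\cB)$ generates the module $\HH_i(\cK)$. This proves (b).

For (c), note that $\cP_R$ has rank at most $2n+l$, with equality exactly when $R$ is full. A full tree has no ideal edges at $\{*\}\cup Z$, so the set of all edges of $\tau_y$ is essential. Thus $\HH_{2n+l}(\cK)$ is the direct sum of one copy of $\Z$ for each $\cK$-orbit of full trees. It is therefore induced from the action of the signed permutations on $\HH_{2n+l}(\cB)\cong\Z$. Inverting some $x\in X$ transposes two basis elements of $\cB$, while transposing two elements of $X$ gives an even permutation of that basis.
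\end{proof}

\subsection{Several boundary components}

\begin{proof}[Proof of Theorem \ref{main:all}]
The first assertion is contained in Theorem \ref{thm:basis}. For the second, we show that the rational Hochschild--Serre spectral sequence of $\cK=\cP\rtimes F^k$ degenerates, using the standard device of a dilation.

Let $\iota\colon V\to V$ fix $S$ and square each element of $Y$. For $f\in\cA$ with $f(y)=u_y^{-1}yu_y$, define an endomorphism $\psi(f)$ of $V$ by
\[\psi(f)(s)=\iota(f(s))\quad(s\in S),\qquad\psi(f)(y)=\iota(u_y)^{-1}y\,\iota(u_y)\quad(y\in Y).\]
Square roots in $V$ are unique, so $\psi(f)$ is the only endomorphism with $\psi(f)\iota=\iota f$. It follows that $\psi$ is a homomorphism $\cA\to\cA$. As $\iota$ is the identity modulo $N$, we have $\psi(f)f^{-1}\in\cP$ for all $f\in\cA$.

Each $\cA$-orbit in $\cO$ contains a tree $T$ for which $X\cup Y\cup Z$ is the basis read off from a maximal tree in $\Gamma_T$. For such a $T$, the map $\iota$ fixes the edges of the graph of groups and squares the vertex groups at $Y$. So $\psi(t)=t^2$ for $t\in\cP_T$. For $g\in\cA$, it follows that $\psi(gtg^{-1})$ is the conjugate of $gt^2g^{-1}$ by $\psi(g)g^{-1}\in\cP$. Thus $\psi$ acts by $2^q$ on the image of $\HH_q(\cP_{gT})$ in $\HH_q(\cP)$. By Theorem \ref{thm:basis}, it acts by $2^q$ on all of $\HH_q(\cP)$.

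Since $\psi$ induces the identity on $F^k$, it acts by $2^q$ on $E^2_{j,q}=\HH_j(F^k;\HH_q(\cP;\Q))$. The differentials commute with $\psi$ and change $q$, so they vanish.
\end{proof}

\end{document}
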